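\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cyl}{{\rm Cyl}}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\PP}{{\cal P}}
\newcommand{\vv}{{\bf v}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ntr}{\overline{\rm tr}}
\newcommand{\proof}{\noindent{\bf Proof.} }

\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{thr}{Theorem}

\numberwithin{equation}{section}
\numberwithin{lm}{section}
\numberwithin{thr}{section}
\numberwithin{df}{section}

\begin{document}

\title{Background-preserving diffeomorphisms and invariant states on the holonomy-flux $\star$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oko{\l}\'ow and Lewandowski \cite{ol} showed that diffeomorphism covariance selects the natural measure in representations of the holonomy-flux $\star$-algebra. Together with Sahlmann and Thiemann \cite{lost} they later proved that only one state is invariant under all semianalytic bundle automorphisms. We ask how much of this symmetry is needed. We fix an analytic tensor background and keep only the diffeomorphisms which preserve it. We prove that the volume-preserving diffeomorphisms already single out the natural state, for every compact connected structure group. We also prove that this is optimal. In odd dimension $d\geq3$, every background which is more than a volume element admits a continuum of invariant states, for every nontrivial structure group. In even dimension $d\geq4$ the same is true, except possibly when the group is semisimple and the background is of symplectic type.
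\end{abstract}

\section{Introduction}

Loop quantization rests on an algebra of holonomies and fluxes \cite{acz} and on one representation of it, defined by the natural measure $\mu_{\rm AL}$ \cite{al}. Sahlmann \cite{sahl} raised the question whether symmetry explains this choice, and gave an answer for the group $U(1)$. Oko{\l}\'ow and Lewandowski \cite{ol} treated all compact connected groups. They proved that every measure occurring in a representation covariant under the analytic diffeomorphisms of $\R^d$ is $\mu_{\rm AL}$ (see also \cite{ol2,st}). Their theorem leaves certain correction terms in the flux operators undetermined. This freedom was removed by Lewandowski, Oko{\l}\'ow, Sahlmann and Thiemann \cite{lost}: with semianalytic faces and compactly supported smearing functions, the natural state is the only state invariant under all semianalytic bundle automorphisms. Fleischhack \cite{fl} obtained a counterpart for the Weyl algebra.

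Two hypotheses of \cite{lost} have since been tested. Varadarajan \cite{var} studied covariant representations which do not come from an invariant state. Dziendzikowski and Oko{\l}\'ow \cite{do}, extending an example in \cite{lost}, found new $U(1)$ states after giving up compact supports. As far as we know, the hypothesis on the symmetry group has been relaxed only in reduced models; for instance, residual volume-preserving maps are used in loop quantum cosmology \cite{ac}.

In this paper we keep the algebra of \cite{lost} and reduce the group to the symmetries of a background structure, such as a volume form, a metric, a foliation or a contact structure. Our first result is that a volume element does not affect uniqueness. This strengthens the theorem of \cite{lost} in every dimension. Our second result is a converse. In particular, for $SU(2)$ in three dimensions, the invariant state is unique {\em if and only if} the background is at most a volume element.

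The converse is the larger part of the work. The familiar way to produce new states is to shift the fluxes by a background field or by auxiliary operators \cite{ks,ss}. For non-abelian groups, numerical shifts conflict with the higher commutation relations of the fluxes \cite{stt}. Moreover, the symmetry group of a foliation or of a contact structure is infinite-dimensional and preserves no area. We shift the fluxes by spins attached to limits of short edges, so that all relations of the algebra hold automatically. The spins are placed at special points of hypersurfaces, which the background picks out invariantly, and they are distributed by a Poisson process. The use of Poisson processes in representations of current algebras and diffeomorphism groups goes back to \cite{araki,vgg}.

\section{Preliminaries}

Throughout, $\Sigma$ is a connected real-analytic manifold of dimension $d\geq2$, and $n=d-1$. The structure group $G$ is a compact connected Lie group with Lie algebra $\mathfrak g$. As in \cite{ol}, the bundle is $\Sigma\times G$. An integer $m\geq1$ is fixed.

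\subsection{Semianalytic maps and definable sets}

We work in the category of \cite{lost}.

\begin{df}
A $C^m$ map $u$ is semianalytic if each point of its domain has a connected neighbourhood $O$, and finitely many nonzero analytic functions $h_i$ on $O$, with the following property. On each set where every $h_i$ has a constant sign ($+$, $0$ or $-$), the map $u$ coincides with a map analytic on all of $O$. Those sets on which no $h_i$ vanishes are called chambers, and the corresponding analytic maps are the pieces of $u$.
\end{df}

This class is closed under algebraic operations, composition and inversion, and it contains partitions of unity \cite{lost}. Diffeomorphisms are semianalytic unless stated otherwise. The closures of the chambers cover $O$. On the closure of a chamber, $u$ and its piece have the same $m$-jets. These closures are semianalytic sets, that is, they are given locally by finite Boolean combinations of analytic inequalities \cite{bm}.

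We call a set {\em definable} if it is globally subanalytic. We call it {\em locally definable} if it is definable over a neighbourhood of each point, in analytic coordinates. We use the following facts \cite{vdd,vdm}. Definable sets are closed under first-order constructions and have finitely many isolated points. A definable map on an open set is analytic on a dense open subset. A definable subset of $\R^N$ has an interior point if and only if it has dimension $N$, and the dimension of a definable family with fibres of constant dimension is the sum of the dimensions of base and fibre. The classes of a semialgebraic equivalence relation are the level sets of a semialgebraic map.

\subsection{The holonomy-flux $\star$-algebra}

Let $A(e)\in G$ be the holonomy of a connection $A$ along a semianalytic edge $e$. The algebra $\cyl$ consists of the functions
\[
\Psi(A)=\psi(A(e_1),\ldots,A(e_N)),\qquad \psi\in C^\infty(G^N),
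\]
where $\{e_1,\ldots,e_N\}$ is a graph. The integral $\mu_{\rm AL}(\Psi)$ is the normalized Haar integral of $\psi$.

A {\em face} $S$ is a co-oriented embedded hypersurface which is locally the graph of a semianalytic function. A {\em smearing function} is a compactly supported semianalytic map $f:S\to\mathfrak g$, extended by zero outside $S$. Subdivide and orient a graph so that each edge misses $\supp f$, or lies in $S$, or meets $S$ only at its source $x_e$. In the last case put $\kappa(S,e)=\pm1$ according to the side of $S$ on which $e$ lies. Otherwise put $\kappa(S,e)=0$. The flux is the derivation
\begin{equation}
X_{S,f}\Psi=\frac12\sum_e\kappa(S,e)\,\frac{d}{ds}\Big|_{s=0}\psi\big(\ldots,A(e)\exp(sf(x_e)),\ldots\big).
\label{flux}
\end{equation}
It is linear in $f$ and depends on $S$ only near $\supp f$.

As in \cite{ol}, let $\alg$ be the algebra of operators on $\cyl$ generated by the fluxes and by the multiplications by elements of $\cyl$, with $\Psi^\star=\bar\Psi$ and $X_{S,f}^\star=-X_{S,f}$. The commutator of a flux $X$ with $\Psi$ is multiplication by the function $X(\Psi)$. Hence $\alg$ is spanned by the products $\Psi X_1\cdots X_s$, $s\geq0$, where the $X_j$ are fluxes. A {\em state} is a linear functional with $\omega(1)=1$ and $\omega(a^\star a)\geq0$. The {\em natural state} is
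\[
\omega_0(\Psi)=\mu_{\rm AL}(\Psi),\qquad \omega_0(\Psi X_1\cdots X_s)=0\quad(s\geq1).
\]
A diffeomorphism $\varphi$ acts by an automorphism $\alpha_\varphi$, which moves edges by $\varphi$ and sends $X_{S,f}$ to $X_{\varphi(S),f\circ\varphi^{-1}}$. Semianalytic gauge transformations also act on $\alg$; on fluxes they replace $f$ by its pointwise adjoint transform. The state $\omega_0$ is invariant under both actions.

\section{A background structure and statement of the problem}

\begin{df}
A background $\bg$ is a finite list of analytic tensor fields on $\Sigma$ and analytic vector subbundles of the tensor bundles of $\Sigma$. The group of all diffeomorphisms preserving each member of the list is denoted by $\Gamma$.
\end{df}

Examples are volume forms, metrics, conformal structures, vector fields, foliations, and contact, complex and symplectic structures. A volume density is included through its square. We write $\hh_x\subset\mathfrak{gl}(T_x\Sigma)$ for the Lie algebra of the stabilizer of $\bg(x)$. We write $\PP$ for the set of germs of {\em analytic} local diffeomorphisms preserving $\bg$.

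\begin{df}
The background is unimodular if each point has an analytic chart in which the components of $\bg$ are constant and $SL(d,\R)$-invariant. It is of symplectic type if $d\geq4$ and, on some nonempty open set, $\hh_x$ is the symplectic algebra $\mathfrak{sp}$ or the algebra $\mathfrak{csp}=\mathfrak{sp}\oplus\R\,{\rm id}$ of a symplectic form on $T_x\Sigma$.
\end{df}

The empty background and a nowhere vanishing volume element are unimodular. The problem is to decide for which backgrounds $\omega_0$ is the only $\Gamma$-invariant state. The theorem of \cite{lost} concerns the empty background.

\section{Main theorem}

\begin{thr}\label{main}
Let $\bg$ be a background on $\Sigma$.
\begin{enumerate}
\item If $\bg$ is unimodular, then $\omega_0$ is the only $\Gamma$-invariant state on $\alg$.
\item Suppose that $d\geq3$, that $G$ is nontrivial and that $\bg$ is not unimodular. Suppose also that $G$ is not semisimple, or that $\bg$ is not of symplectic type. Then there are pairwise distinct $\Gamma$-invariant states $\omega_t$, $t\geq0$. They are all gauge invariant, and they all restrict to $\mu_{\rm AL}$ on $\cyl$.
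\end{enumerate}
In particular, if $d\geq3$ is odd and $G$ is nontrivial, or if $d\geq3$ and $G$ is not semisimple, then the invariant state is unique if and only if $\bg$ is unimodular.
\end{thr}

\noindent{\bf Remarks}
\begin{enumerate}
\item The abstract algebra of \cite{lost} maps equivariantly onto $\alg$. The proof of part 1 uses only relations valid in the abstract algebra, and the states of part 2 pull back to it. So the theorem holds for both algebras.
\item Part 1 uses only volume-preserving diffeomorphisms supported in small balls. These lift through local trivializations, so part 1 holds on any principal bundle.
\item Consider a representation of $\alg$ which is covariant in the sense of \cite{ol}, but only under the volume-preserving diffeomorphisms. Part 1 applies to each of its invariant cyclic vectors. Hence all its measures are $\mu_{\rm AL}$ and all its correction terms vanish.
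\end{enumerate}

\section{Proof of the main theorem: uniqueness}

A diffeomorphism $\theta$ of the hyperplane $z=0$ has the volume-preserving extension $(y,z)\mapsto(\theta(y),z/\det D\theta(y))$. This formula loses one derivative, so it takes us out of our category. The loss matters, because the uniqueness argument requires diffeomorphisms as rough as the smearing functions \cite{klo}. We use shears instead.

A {\em shear of size $\epsilon$} is a map $x\mapsto x+a(x)v$ of $\R^d$, where $v$ is a unit vector and $a$ is semianalytic, constant along $v$, bounded by $\epsilon$ in modulus, and supported within distance $\epsilon$ of the line $\R v$. It preserves volume. Let $B(r)$ be the ball of radius $r$ about the origin.

\begin{lm}\label{shear}
Every shear of size $\epsilon$ agrees on $B(3\epsilon)$ with a volume-preserving diffeomorphism supported in $B(25\epsilon)$.
\end{lm}

The diffeomorphism is constructed in the Appendix. From now on in this section, $\bg$ is unimodular and $\omega$ is a $\Gamma$-invariant state.

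\subsection{Step 1: The variances of the fluxes}

Put $\|X\|^2=\omega(X^\star X)$. We show that this seminorm vanishes on every flux $X_{S,f}$. By a partition of unity we may assume that $f$ is supported arbitrarily close to one point of $S$.

Take a chart centred at that point in which $\bg$ is constant and $SL(d,\R)$-invariant. Volume-preserving diffeomorphisms compactly supported in this chart belong to $\Gamma$. After a linear change of determinant one, the coordinates are $(y,z)\in\R^n\times\R$ and $S$ is locally $\{z=u(y)\}$, with $u(0)=0$ and $du(0)=0$. Choose $\epsilon$ so small that the chart contains $B(25\epsilon)$ and $|u(y)|\leq\epsilon$ for $|y|\leq\epsilon$. We may assume that $f$ is supported in the part of this graph where $|y|<\epsilon/4$. Let $\chi$ be semianalytic, with $0\leq\chi\leq1$, equal to $1$ for $|y|\leq\epsilon/2$ and to $0$ for $|y|\geq\epsilon$.

The shear $(y,z)\mapsto(y,z-\chi(y)u(y))$ flattens $S$ near $\supp f$. By Lemma \ref{shear} and linearity, it therefore suffices to treat $\Pi=\{z=0\}$ and $f=h\tau$, where $\tau\in\mathfrak g$ and $h$ is a real function supported in $|y|<\epsilon/4$.

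Write $y=(y_1,y')$. For small $\lambda$ the map $\theta(y)=(y_1+\lambda h(y),y')$ is a diffeomorphism of $\Pi$ which preserves $\supp h$. Define
\begin{align*}
\sigma_1(y,z)&=\big(y_1+\lambda h(y_1+z,y'),\;y',\;z-\lambda h(y_1+z,y')\big),\\
\sigma_2(y,z)&=\big(y,\;z+\lambda h(\theta^{-1}(y))\big).
\end{align*}
For small $\lambda$ both are shears of size $\epsilon$, and $\sigma_2\sigma_1(y,0)=(\theta(y),0)$. By Lemma \ref{shear}, some element of $\Gamma$ agrees with $\sigma_2\sigma_1$ on $B(2\epsilon)$.

We can now apply the argument of \cite{lost}. The function $g=y_1\chi$ satisfies $g\circ\theta=g+\lambda h$. Invariance gives
\[
\|X_{\Pi,g\tau}+\lambda X_{\Pi,h\tau}\|^2=\|X_{\Pi,g\tau}\|^2
\]
for all small $\lambda$. The coefficient of $\lambda^2$ is $\|X_{\Pi,h\tau}\|^2$, so it vanishes.

\subsection{Step 2: The measure}

The rest is known \cite{ol,lost}, and we give a short argument. By the Cauchy--Schwarz inequality, $\omega(aX)=\omega(Xa)=0$ for every flux $X$ and every $a\in\alg$. Taking commutators gives $\omega(X(\Psi))=0$ for all $\Psi\in\cyl$.

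Fix a graph and an edge $e$ of it. Take a small face which crosses $e$ once, transversally, and misses the other edges. Let $X_i$ be fluxes through it whose smearing functions form, at the crossing point, an orthonormal basis of $\mathfrak g$ for an invariant scalar product. By (\ref{flux}), $\sum_iX_i^2$ acts on $\psi$ as the Laplacian in the variable $A(e)$. Summing over the edges, we see that $\omega$ annihilates the range of the Laplacian of $G^N$. That range consists of all smooth functions with zero mean. Hence $\omega=\mu_{\rm AL}$ on $\cyl$, and $\omega=\omega_0$. $\blacksquare$

\section{Proof of the main theorem: non-uniqueness}

In Steps 1 and 2 we construct invariant states from a suitable germ of a hypersurface. In Step 3 we find such germs. Step 4 treats backgrounds of symplectic type.

\subsection{Step 1: Probes}

A probe describes a way of approaching a point through generic points of a hypersurface. It is an instance of the orderings used in real algebraic geometry \cite{bcr}.

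\begin{df}
A probe $p$ at $x$ consists of a germ $(H,x)$ of a co-oriented analytic hypersurface and an assignment of a sign to each nonzero analytic function germ on $(H,x)$. The germs $g$ and $-g$ must receive opposite signs. Any finitely many germs of sign $+$ must be simultaneously positive at points arbitrarily close to $x$. A set is large if it contains, near $x$, the open subset of $H$ on which some finite family of germs of sign $+$ is positive.
\end{df}

Finite intersections of large sets are large and nonempty. For every set which is semianalytic near $x$, either the set or its complement is large. A probe is determined by its large sets and its co-orientation.

The basic example comes from an oriented complete flag $\vv$ in $T_xH$, represented by a basis $v_1,\ldots,v_n$. Let $\sgn_\vv g$ be the sign of the lowest-order Taylor term of $g$ at
\begin{equation}
v_1+\epsilon_2v_2+\cdots+\epsilon_nv_n,\qquad 1\gg\epsilon_2\gg\cdots\gg\epsilon_n>0 .
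\label{flag}
\end{equation}
This sign depends only on the oriented flag, is a Borel function of it, and is natural under analytic diffeomorphisms. Finitely many germs with $\sgn_\vv g=+1$ are positive along a common ray near $x$, so we obtain a probe. The same rule defines $\sgn_\vv$ and $\vv$-large sets on an analytic submanifold of any positive dimension.

If $x\in S$ and the face $S$ is large, then $S$ coincides with $H$ near each point of a large set, and $T_xS=T_xH$. In this case put $\kappa(S,p)=\pm1$ according to whether the co-orientations agree. Otherwise put $\kappa(S,p)=0$.

Let $\varphi\in\Gamma$. The closure of one of its chambers near $x$ is large. We say that the corresponding piece $\varphi_a$ {\em governs} $p$. This piece has the same $1$-jet as $\varphi$ at $x$. It preserves $\bg$ on an open set accumulating at $x$, and hence near $x$ by analyticity. Thus $\varphi_a\in\PP$. Put $\varphi(p)=\varphi_a(p)$. Since $\varphi=\varphi_a$ on a large set, $\varphi$ carries the large sets of $p$ to those of $\varphi(p)$. So $\varphi(p)$ is independent of the choices, $\Gamma$ acts on probes, and
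\begin{equation}
\kappa(\varphi(S),\varphi(p))=\kappa(S,p).
\label{cov}
\end{equation}

We use the same letter for a representation of $G$, its space and its differential. The normalized trace is denoted by $\ntr$.

\begin{lm}\label{finite}
Let $p_1,\ldots,p_N$ be probes at $x_1,\ldots,x_N$, with repetitions allowed. Let $W_1,\ldots,W_N$ be irreducible unitary representations of $G$. On their tensor product put
\[
\rho(X_{S,f})=\frac12\sum_\alpha\kappa(S,p_\alpha)\,W_\alpha(f(x_\alpha)),
\]
where the term $\alpha$ acts on the factor $\alpha$. Then the formula
\begin{equation}
\Psi X_1\cdots X_s\ \mapsto\ \mu_{\rm AL}(\Psi)\;\ntr\big(\rho(X_1)\cdots\rho(X_s)\big)
\label{state}
\end{equation}
defines a state on $\alg$.
\end{lm}

\proof We claim that
\begin{equation}
\Psi\mapsto\Psi\otimes1,\qquad X\mapsto X\otimes1+1\otimes\rho(X)
\label{rep}
\end{equation}
extends to a representation of $\alg$ on $\cyl\otimes\bigotimes_\alpha W_\alpha$. It then preserves $\star$ for the scalar product given by $\mu_{\rm AL}$. Formula (\ref{state}) is the average of its vector states $1\otimes w$ over an orthonormal basis of vectors $w$.

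Let $a$ be a noncommutative polynomial in generators $\Psi_i$ and $X_{S_j,f_j}$ which vanishes as an operator on $\cyl$. Let $\gamma$ be any graph carrying all the $\Psi_i$. The space $\cyl_\gamma$ of functions carried by subdivisions of $\gamma$ is preserved by these generators.

Let $H_\alpha$ be the hypersurface of $p_\alpha$. Intersecting large sets, we find distinct points $y_\alpha\in H_\alpha$, arbitrarily close to $x_\alpha$, such that for each $j$:
\begin{itemize}
\item if $\kappa(S_j,p_\alpha)\neq0$, then $S_j=H_\alpha$ near $y_\alpha$;
\item if $\kappa(S_j,p_\alpha)=0$, then $y_\alpha\notin\supp f_j$.
\end{itemize}
Choose disjoint short edges $e_\alpha$ which leave $H_\alpha$ at $y_\alpha$, transversally and on the positive side. Choose them to meet $\gamma$ and the sets $\supp f_j$ at most at $y_\alpha$. Fix nonzero $w^0_\alpha\in W_\alpha$. Holonomies along the edges of a graph are independent, so
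\[
\Psi\otimes w_1\otimes\cdots\otimes w_N\ \mapsto\ \Psi(A)\prod_\alpha\langle w^0_\alpha,W_\alpha(A(e_\alpha))w_\alpha\rangle
\]
embeds $\cyl_\gamma\otimes\bigotimes_\alpha W_\alpha$ in $\cyl$.

By (\ref{flux}), our generators act on the image by (\ref{rep}), with $f_j(y_\alpha)$ in place of $f_j(x_\alpha)$. Hence $a$ vanishes in these operators. Applied to a fixed vector, $a$ is a polynomial in the values $f_j(y_\alpha)$, so we may let $y_\alpha\to x_\alpha$. Since $\gamma$ can be enlarged at will, the claim follows. $\blacksquare$

\subsection{Step 2: Poisson states}

Let $M$ be a disjoint union of compact manifolds, called its {\em blocks}. Each block carries a Borel probability measure, and $\nu$ is the sum of these measures. Fix an irreducible unitary representation $W$. Suppose that each $\lambda\in M$ defines operators
\[
\rho_\lambda(X_{S,f})=\tfrac12\,k(S,\lambda)\,W(f(x_\lambda)),
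\]
where $x_\lambda\in\Sigma$ and $k(S,\lambda)$ is an integer.

\begin{lm}\label{poisson}
The conclusion of part 2 of Theorem \ref{main} holds under the following assumptions.
\begin{enumerate}
\item[(a)] For all $\lambda_1,\ldots,\lambda_N$, formula (\ref{state}) with $\rho=\sum_\alpha\rho_{\lambda_\alpha}$ on $W^{\otimes N}$ defines a state $\omega_{\lambda_1\ldots\lambda_N}$.
\item[(b)] For every flux $X$, the function $\lambda\mapsto\rho_\lambda(X)$ is bounded, Borel, and zero outside finitely many blocks. For some $X$ it is nonzero on a set of positive measure.
\item[(c)] $\Gamma$ acts on $M$, and $\rho_{\varphi\lambda}(\alpha_\varphi X)=\rho_\lambda(X)$. For each $\varphi$, every block splits into finitely many Borel parts, each mapped into one block by a measure-preserving Borel isomorphism onto its image.
\end{enumerate}
\end{lm}

\proof Write $a\in\alg$ as a polynomial in the generators. Let $D\subset M$ be a Borel set of finite measure outside which $\rho_\lambda$ vanishes on all the fluxes involved. Put
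\[
\omega_t(a)=e^{-t\nu(D)}\sum_{N\geq0}\frac{t^N}{N!}\int_{D^N}\omega_{\lambda_1\ldots\lambda_N}(a)\,d\nu^N ,
\]
where the term $N=0$ is $\omega_0(a)$. The integrands are bounded by a polynomial in $N$, so the series converges. A point outside $D$ can be omitted without changing the integrand. By the binomial formula, enlarging $D$ therefore does not change the sum. So $\omega_t$ is well defined, and it is a state because it is an average of states.

By (c) it is $\Gamma$-invariant. Each state (\ref{state}) restricts to $\mu_{\rm AL}$, and is gauge invariant because the trace is invariant under conjugation. Finally,
\[
\omega_t(X^\star X)=t\int\ntr\big(\rho_\lambda(X)^*\rho_\lambda(X)\big)\,d\nu+t^2\Big|\int\ntr\,\rho_\lambda(X)\,d\nu\Big|^2 .
\]
For some $X$ this is strictly increasing in $t$, by (b). $\blacksquare$

\begin{df}
A germ $(H_0,x_0)$ of an analytic hypersurface is pinned if:
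\begin{enumerate}
\item[(P1)] on every analytic hypersurface $H$, the points $x$ for which $(H,x)$ lies in the $\PP$-orbit of $(H_0,x_0)$ form a locally finite set;
\item[(P2)] some Borel probability measure on the oriented flags of $T_{x_0}H_0$ is invariant under the derivatives of all germs in $\PP$ which preserve $(H_0,x_0)$.
\end{enumerate}
\end{df}

\begin{lm}\label{pinned}
If a pinned germ exists, the conclusion of part 2 of Theorem \ref{main} holds for every nontrivial $G$.
\end{lm}

\proof Take one block for each germ $(H,x)$ in the orbit and each of its two co-orientations. The block is the manifold of oriented flags of $T_xH$, with the measure of (P2) transported by a germ in $\PP$. By (P2) the measure does not depend on that germ. Each $\lambda\in M$ is a probe through (\ref{flag}). Put $k(S,\lambda)=\kappa(S,\lambda)$, and let $W$ be nontrivial.

Assumption (a) is Lemma \ref{finite}. For a fixed block and a fixed $\varphi\in\Gamma$, a governing piece can be chosen according to the signs of finitely many germs. This splits the block into finitely many Borel parts, on each of which $\varphi$ acts by a single germ in $\PP$. Together with (\ref{cov}) this gives (c).

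For (b), cover $\supp f$ by finitely many compact patches of $S$, each inside a neighbourhood where $S$ is the graph of a function with finitely many pieces $u_j$. If $\kappa(S,\lambda)\neq0$ and $x_\lambda$ lies in a patch, then one of the graphs of the $u_j$ is large. So the hypersurface germ of $\lambda$ is the germ of that graph at $x_\lambda$. By (P1), only finitely many blocks occur. On each of them $\kappa(S,\lambda)$ is determined by the signs of finitely many germs, so it is Borel. Finally, take for $S$ a small part of $H_0$ and choose $f$ with $W(f(x_0))\neq0$. Then $\rho_\lambda(X_{S,f})\neq0$ on a whole block. $\blacksquare$

\subsection{Step 3: Which backgrounds admit a pinned germ?}

Let $J^k$ be the bundle of $k$-jets of hypersurfaces in $\Sigma$, with $J^0=\Sigma$. We shall verify (P1) by the following criterion:
\begin{quote}
$(*)$\quad for some locally definable $\PP$-invariant set $Z\subset J^k$, the point $x_0$ is isolated in $\{y\in H_0: j^k_yH_0\in Z\}$.
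\end{quote}
Indeed, on any $H$ the points in (P1) are then isolated points of a locally definable set.

Fix $K\geq k$. Call two elements of $J^k$ {\em $K$-equivalent} if a local analytic diffeomorphism carries one to the other and matches the $K$-jets of $\bg$ at their base points. In coordinates, this relation comes from the orbits of the algebraic group of $(K+1)$-jets of diffeomorphisms, acting on jets of backgrounds and hypersurfaces at the origin. Hence its classes are the level sets of a locally definable $\PP$-invariant map $I_k:J^k\to\R^N$. A {\em type} is a $0$-equivalence class in $\Sigma$.

\subsubsection{Scalar invariants}

\begin{lm}\label{scalar}
Suppose that, for some $K$ and some nonempty open $U\subset\Sigma$, no $K$-equivalence class in $J^K|_U$ has an interior point. Then a pinned germ exists.
\end{lm}

\proof Let $k\leq K$ be minimal such that no $K$-equivalence class in $J^k|_U$ has an interior point. We shall find a component $I$ of $I_k$ and a hypersurface $H_0$, with coordinates $y$ centred at $x_0$, such that
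\begin{equation}
g(y):=I(j^k_yH_0)-I(j^k_0H_0)=|y|^2+O(|y|^3).
\label{morse}
\end{equation}
Then $(*)$ holds for a level set of $I$. Every germ in $\PP$ preserving $(H_0,x_0)$ preserves $g$, so its derivative is orthogonal. The uniform measure on flags gives (P2).

If $k=0$, some component $I$ is analytic near some point $x_0$, with $dI(x_0)\neq0$. Use $z=I-I(x_0)$ as a coordinate and take $H_0=\{z=|y|^2\}$.

If $k\geq1$, some class in $J^{k-1}|_U$ contains an open set $O$. No class in $J^k$ has an interior point relative to a fibre over $O$. Otherwise, transporting it by the equivalences between points of $O$, we would find that it has full dimension in every such fibre, and hence an interior point in $J^k|_U$. So near some jet over $O$, a component $I$ is analytic and has a nonzero derivative along the fibre of $J^k\to J^{k-1}$.

Represent this jet by a graph $z=u(y)$ at $y=0$. The fibre derivative is a nonzero homogeneous constant-coefficient operator $\sigma(\partial)$ of order $k$. Adding to $u$ a homogeneous polynomial $P$ of degree $k+i$, with $i\geq1$, changes $g$ by $\sigma(\partial)P+O(|y|^{i+1})$. The operator $\sigma(\partial)$ maps the homogeneous polynomials of degree $k+i$ onto those of degree $i$, since its adjoint is multiplication by a nonzero polynomial. Using $i=1$ and then $i=2$, we obtain (\ref{morse}). $\blacksquare$

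\subsubsection{Invariant distributions}

\begin{lm}\label{reducible}
If $x_0$ is an interior point of a type and $\hh_{x_0}$ is reducible, then a pinned germ exists.
\end{lm}

\proof Let $E\subset T_{x_0}\Sigma$ be an invariant subspace of dimension $c$, with $1\leq c\leq n$. Let $Z\subset J^1$ consist of the hyperplanes which contain an image of $E$ under a linear isomorphism carrying $\bg(x_0)$ to some $\bg(x)$. This set is locally definable and $\PP$-invariant.

The stabilizer of $\bg(x_0)$ is algebraic, so it has finitely many components and the orbit of $E$ is finite. Near $x_0$ there is an analytic frame in which $\bg$ is constant, because the orbit map has local analytic sections. So the images of $E$ form finitely many analytic distributions near $x_0$. Choose a hyperplane $T\supset E$ which contains none of the other images at $x_0$. Near $T$, the set $Z$ involves only the distribution through $E$. Any germ in $\PP$ which fixes $x_0$ and $T$ preserves this distribution.

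Take coordinates $(y,z)$ at $x_0$ with $T=\{z=0\}$, and write $e_j=\partial/\partial y_j$. We may assume that the distribution has a frame $V_1,\ldots,V_c$ with $V_i(0)=e_i$. For $H_0=\{z=u(y)\}$ with $u=O(|y|^2)$, put
\[
g_i=V_i(u-z)\big|_{H_0},\qquad b(e_j,e_i)=\partial_jg_i(0)=\partial_i\partial_ju(0)-\partial_j\big(dz(V_i)\big)(0).
\]
The jet $j^1_yH_0$ belongs to $Z$ exactly when all $g_i(y)$ vanish. A germ in $\PP$ preserving $(H_0,x_0)$ transforms the $g_i$ by an invertible analytic matrix. Its derivative $L$ preserves the bilinear form $b$ on $T\times E$ up to a factor.

We choose $u$ as follows.
\begin{itemize}
\item The derivatives $\partial_1\partial_ju(0)$, $1\leq j\leq n$, are chosen so that $dg_1(0)=0$.
\item For $2\leq i,j\leq c$ we put $\partial_i\partial_ju(0)=\Lambda\delta_{ij}$, with $\Lambda$ so large that $b(w,w)>0$ for all nonzero $w\in{\rm span}(e_2,\ldots,e_c)$.
\item Adding a cubic form $P$ to $u$ leaves $b$ unchanged and changes $g_1$ by $\partial_1P+O(|y|^3)$. We arrange that $g_1=|y|^2+O(|y|^3)$.
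\end{itemize}
The last condition gives $(*)$.

For (P2), note that $\R e_1$ is exactly the kernel of $b$ in $E$. So $L$ preserves it, and also preserves the spaces
\begin{gather*}
E'=\{w\in E: b(e_1,w)=0\},\\
T_1=\{v\in T:b(v,E)=0\},\qquad T_2=\{v\in T:b(v,E')=0\}.
\end{gather*}
Here $e_1\in E'$, and $\dim T_2/T_1=\dim E/E'\leq1$. The form $b(w,w)$ descends to a positive definite form on $E'/\R e_1$. This space is dual to $T/T_2$ through $b$, so $L$ is conformal on $T/T_2$.

Next, let $\varphi$ be the germ with derivative $L$, and write $g_1\circ\varphi=\sum_ia_ig_i$ on $H_0$. The covectors $dg_2(0),\ldots,dg_c(0)$ are independent, so $a_i(0)=0$ for $i\geq2$. They vanish on $T_1$. Comparing quadratic terms gives $|Lv|^2=a_1(0)|v|^2$ for $v\in T_1$.

Thus $L$ is conformal on each of $T_1$, $T_2/T_1$ and $T/T_2$. Choose independent uniformly distributed oriented flags in these three spaces and concatenate them. This gives the measure required in (P2). $\blacksquare$

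\subsubsection{Degenerate volume elements}

\begin{lm}\label{degenerate}
Suppose that $x_1$ is an interior point of a type and that $\hh_{x_1}\supset\mathfrak{sl}(T_{x_1}\Sigma)$. Then either $\bg$ is unimodular or a pinned germ exists.
\end{lm}

\proof By analyticity, $\bg(x)$ is $SL$-invariant at every $x\in\Sigma$.

An $SL$-invariant subspace of a tensor space is $GL$-invariant. So each subbundle in $\bg$ is given by an analytic map from $\Sigma$ to a Grassmannian, independent of charts. This map is constant on a type, hence constant on $\Sigma$.

On the $SL$-invariant tensors of a given kind, $GL$ acts by a power of the determinant. So the tensor fields in $\bg$ amount to finitely many analytic sections $\zeta_i$ of line bundles $(\Lambda^dT\Sigma)^{\otimes r_i}$. Discard those which vanish identically. Those with $r_i=0$ are constant, as before. Suppose that none of the others has a zero. Then the scalars $\zeta_i^{r_j}/\zeta_j^{r_i}$ are constant as well. Integrating in one coordinate, we find near any point a chart in which one such $\zeta_i$ is constant. In this chart they are all constant, so $\bg$ is unimodular.

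Otherwise some $\zeta=\zeta_i$ has a nonempty, proper zero set $Z\subset\Sigma$. Choose $x_0\in Z$ near which $Z$ is an analytic submanifold, and coordinates in which $Z\subset\{z=0\}$ locally. Put $H_0=\{z=|y|^2\}$. Then $(*)$ holds. The coefficient of $\zeta$ restricts to a germ $g$ on $H_0$ with an isolated zero, and every germ in $\PP$ preserving $(H_0,x_0)$ multiplies $g$ by a unit. By the {\L}ojasiewicz inequality \cite{bm}, there are $k\geq1$ and $C>0$ with
\begin{equation}
|g(y)|\geq C|y|^k\quad\text{near }0.
\label{loj}
\end{equation}

Let $\mathfrak m=(y_1,\ldots,y_n)$, and let $\cal I$ be the nonzero ideal generated by $g$ in $\R[y]/\mathfrak m^{k+1}$. Let $\cal D$ be the algebraic group of automorphisms of this algebra which preserve $\cal I$. We claim that its Levi factor is compact.

If it is not, the Lie algebra of $\cal D$ contains a copy of $\mathfrak{sl}(2,\R)$. By complete reducibility, $\mathfrak m^2$ has an invariant complement in $\mathfrak m$, and $\mathfrak m{\cal I}$ has an invariant complement in $\cal I$. The first gives coordinates in which $\mathfrak{sl}(2,\R)$ acts linearly and nontrivially, with its Cartan element diagonal. The second is one-dimensional, so it is spanned by an invariant generator $g'$ of $\cal I$. The polynomial $g'$ has weight zero and no constant term. It therefore vanishes on a coordinate axis of nonzero weight. Along this axis $g=O(|y|^{k+1})$, contradicting (\ref{loj}).

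A Lie group with finitely many components and compact Levi factor is amenable \cite[Section 4.1]{zimmer}. So $\cal D$ preserves a probability measure on the compact manifold of oriented flags. This is (P2). $\blacksquare$

\subsection{Step 4: The symplectic case}

\begin{lm}\label{symplectic}
Suppose that $d\geq4$, that $x_0$ is an interior point of a type $U$, and that $\hh_{x_0}$ is $\mathfrak{sp}$ or $\mathfrak{csp}$. If $G$ is not semisimple, the conclusion of part 2 of Theorem \ref{main} holds.
\end{lm}

\proof The stabilizer of $\bg(x_0)$ normalizes $\mathfrak{sp}$. So over $U$ there is a symplectic form $\Omega$ on each tangent space, defined up to scale. Its line is locally definable and $\PP$-invariant, and $\Omega$ can be chosen analytic near $x_0$. Recall that a subspace is coisotropic if it contains its $\Omega$-orthogonal complement. We shall attach charges to creases of faces along certain submanifolds of codimension two.

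\paragraph{The submanifolds.}
Choose coordinates $(y,s,z)\in\R^{d-2}\times\R\times\R$ at $x_0$ in which the vector field $V=\Omega^{-1}(dz,\cdot)$ equals $\partial/\partial y_1$ at $0$. Let $Y_0=\{z=0,\ s=v(y)\}$ with $v=O(|y|^2)$. Its tangent space is coisotropic exactly where $g=V(s-v)|_{Y_0}$ vanishes. Adding to $v$ a form $P$ of degree $i+1\geq2$ changes $g$ by $-\partial_1P+O(|y|^{i+1})$. So we can arrange that $g=|y|^2+O(|y|^3)$.

Germs in $\PP$ preserving $(Y_0,x_0)$ multiply $g$ by a unit, and so are conformal on $T_{x_0}Y_0$. Consequently, for each $(Y,x)$ in the $\PP$-orbit of $(Y_0,x_0)$, the oriented flags of $T_xY$ carry a natural probability measure. Moreover $x$ is an isolated coisotropic point of $Y$.

\paragraph{The space $M$.}
Take one block for each quadruple $(Y,x,q,\varsigma)$. Here $(Y,x)$ lies in the orbit, $q$ is the $(m+1)$-jet at $x$ of a co-oriented analytic hypersurface containing $Y$, and $\varsigma$ is one of the two sides of $T_xY$ in the tangent hyperplane of $q$. The block is the manifold of oriented flags of $T_xY$.

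Let $\lambda=(Y,x,q,\varsigma,\vv)\in M$. For every analytic hypersurface $H\supset Y$ with jet $q$, we define two probes $p_H^\pm$. Let $w$ be an equation of $Y$ in $H$ whose differential is positive on the side $\varsigma$. Write a nonzero germ on $H$ as $w^ah$ with $h|_Y\neq0$, and give it the sign $(\pm1)^a\sgn_\vv(h|_Y)$. The closure of a large set of either probe contains a $\vv$-large subset of $Y$.

Since $G$ is not semisimple, it has a nontrivial one-dimensional unitary representation $W$. Put $x_\lambda=x$ and
\[
k(S,\lambda)=\sum_H\big(\kappa(S,p_H^+)-\kappa(S,p_H^-)\big).
\]
We verify the assumptions of Lemma \ref{poisson}.

\paragraph{Assumptions (a) and (b).}
Suppose that some term of this sum is nonzero. Then $S$ contains a $\vv$-large subset of $Y$. Write $S$ as the graph of $u$, using a finite cover of $\supp f$ as in Lemma \ref{pinned}. The projection $\bar Y$ of $Y$ is an analytic hypersurface in the domain of $u$, and the rule above defines large sets on its two sides. Choose pieces $u_+$ and $u_-$ whose chamber closures are large on these sides.

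Both pieces agree with $u$ to order $m$ on a $\vv$-large subset of $\bar Y$. Hence they agree with each other to order $m$ along $\bar Y$, and their graphs $H_\pm$ contain $Y$. The only terms which can be nonzero are $\kappa(S,p^+_{H_+})$ and $\kappa(S,p^-_{H_-})$. In particular the sum is finite and bounded. Any finite family of fluxes thus involves only finitely many of the probes $p_H^\pm$. Applying Lemma \ref{finite} to them, with $W$ on the probes $p_H^+$ and its dual on the probes $p_H^-$, gives (a).

If $H_+$ and $H_-$ have the same $(m+1)$-jet at $x$, then $k(S,\lambda)=0$. Otherwise $u_+-u_-$ vanishes to order exactly $m+1$ at $x$. It is divisible by the power $m+1$ of an equation of $\bar Y$, so the quotient is a unit. Therefore $Y=H_+\cap H_-$ near $x$.

Consider the points of $U$ at which $H_+\cap H_-$ is a $C^1$ submanifold of codimension two with coisotropic tangent space. They form a locally definable set, in which $x$ is isolated. There are finitely many pairs of pieces, and $q$ is the jet of one of their graphs. So $\rho_\lambda(X_{S,f})$ vanishes outside finitely many blocks. It is Borel as in Lemma \ref{pinned}.

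For the face $z=\max(s-v(y),0)^{m+1}$, we have $k=\pm1$ on the block defined by $Y_0$, the jet of $z=(s-v)^{m+1}$ and the side $s>v$. This proves (b).

\paragraph{Assumption (c).}
We first show that a germ $\psi\in\PP$ which agrees with the identity to order $m$ along $Y$ preserves the $(m+1)$-jet at $x$ of every hypersurface containing $Y$.

In coordinates at $x$ which make $Y$ linear, write $\psi={\rm id}+R+\cdots$, with $R$ homogeneous of degree $m+1$. Then $R$ depends only on the two coordinates normal to $Y$. Since $\psi$ preserves $\bg$, the Jacobian matrices $DR$ lie in $\hh_x\subset\mathfrak{csp}$. For the constant form $\Omega_x$ this means ${\cal L}_R\Omega_x=a\,\Omega_x$, where $a$ is homogeneous of degree $m\geq1$. Then $da\wedge\Omega_x=0$, which forces $a=0$ because $d\geq4$.

So each matrix $DR$ lies in $\mathfrak{sp}$ and annihilates $T_xY$. Its range therefore lies in the $\Omega$-orthogonal complement of $T_xY$, which is contained in $T_xY$. By Euler's identity, $R$ takes values in $T_xY$. Hence an equation of a hypersurface containing $Y$ changes under $\psi$ only in order at least $m+2$, as claimed.

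Now let $\varphi\in\Gamma$. Choose a germ $\varphi_a\in\PP$ which agrees with $\varphi$ to order $m$ on a $\vv$-large subset of $Y$, and put $\varphi\lambda=\varphi_a\lambda$. Any piece governing one of the probes $p_H^\pm$ is such a germ. Two such germs agree to order $m$ along $Y$, so by the claim they give the same result. The definition is compatible with composition and inversion, so it is an action of $\Gamma$.

The map $\varphi$ sends each probe $p^\pm_H$ of $\lambda$ to a probe of $\varphi\lambda$ with the same superscript. This correspondence is a bijection, as one sees by using $\varphi^{-1}$. By (\ref{cov}), $k(\varphi(S),\varphi\lambda)=k(S,\lambda)$. Finally, each block splits into finitely many Borel parts on which $\varphi$ acts by a single piece, and germs in $\PP$ preserve the measures. This proves (c). $\blacksquare$

\subsection{Final conclusion}

Let $d\geq3$ and let $\bg$ be a background which is not unimodular. If no type has an interior point, Lemma \ref{scalar} applies with $K=0$. Otherwise let $x_0$ be an interior point of a type, and put $\hh=\hh_{x_0}$. If $\hh$ is reducible, Lemma \ref{reducible} applies. It remains to consider irreducible $\hh$.

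The prolongation $\hh^{(j)}$ is the space of homogeneous polynomial vector fields of degree $j+1$ whose Jacobian matrices lie in $\hh$. We use Cartan's classification \cite{kn,gqs}: an irreducible complex linear Lie algebra, all of whose prolongations are nonzero, is $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{csp}$ or $\mathfrak{sp}$. If the complexification of $\hh$ is reducible, then $\hh$ commutes with a complex structure. So one of the following holds:
\begin{enumerate}
\item $\hh\supset\mathfrak{sl}(T_{x_0}\Sigma)$;
\item $d\geq4$ and $\hh$ is $\mathfrak{sp}$ or $\mathfrak{csp}$;
\item $\hh^{(j)}=0$ for large $j$, or $\hh$ consists of complex linear maps for some complex structure.
\end{enumerate}
In case 1, Lemma \ref{degenerate} gives a pinned germ. In case 2 the background is of symplectic type. By the hypothesis of the theorem $G$ is then not semisimple, and Lemma \ref{symplectic} applies.

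In case 3, the prolongations either vanish eventually or consist of holomorphic polynomial vector fields in $d/2$ variables. Hence
\[
\sum_{j=0}^K\dim\hh^{(j)}=O(K^{d/2}).
\]
For $x$ in the type, consider the group of $(K+1)$-jets of diffeomorphisms fixing $x$ and the $K$-jet of $\bg$ at $x$. The lowest-order term of an element of its Lie algebra lies in some $\hh_x^{(j)}$ with $j\leq K$. So the sum above bounds its dimension. On the other hand, the fibre $J^K_x$ has dimension $\binom{K+n}{n}-1$, which grows like $K^{d-1}$, and $d-1>d/2$. A $K$-equivalence class meets this fibre in at most one orbit of the group. For large $K$, no class therefore has an interior point over the interior of the type, and Lemma \ref{scalar} applies.

Whenever we have found a pinned germ, Lemma \ref{pinned} supplies the states. This proves part 2 of Theorem \ref{main}. $\blacksquare$

\section{Summary}

We have shown that the natural state on the semianalytic holonomy-flux $\star$-algebra is singled out by the volume-preserving diffeomorphisms. This holds in every dimension $d\geq2$ and for every compact connected structure group.

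In dimension $d\geq3$, no other analytic tensor background retains uniqueness for all structure groups. In odd dimension, and so for $SU(2)$ in three dimensions, uniqueness fails for each nontrivial group separately. The additional states are gauge invariant and induce the measure $\mu_{\rm AL}$. They differ from the natural state through nonzero correction terms in the fluxes, displayed in (\ref{rep}). Thus the selection of the natural measure, which is the conclusion of \cite{ol}, does not determine the state once a background is present.

We have not decided the case of a semisimple group with a background of symplectic type, and we have not stated a converse in dimension two.

\appendix

\section{Construction of the diffeomorphism used in Lemma \ref{shear}}

The construction is an instance of the standard displacement trick for commutators. Let $\sigma$ be a shear of size $\epsilon$ along $v$. Choose a vector $c\perp v$ with $|c|=10\epsilon$. Let $Q(\vartheta)$ be the rotation through the angle $\vartheta$ in the plane spanned by $c$ and $v$. Take a piecewise polynomial $C^m$ function $\beta$ with $\beta(r)=\pi$ for $r\leq(13\epsilon)^2$ and $\beta(r)=0$ for $r\geq(14\epsilon)^2$. Put
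\[
\psi(x)=c+Q\big(\beta(|x-c|^2)\big)(x-c).
\]
This is a semianalytic diffeomorphism supported in $B(24\epsilon)$. It preserves volume, because it acts isometrically on each sphere about $c$. It maps $B(3\epsilon)$ onto the ball of the same radius about $2c$, on which $\sigma$ is the identity. Therefore
\[
\varphi=\sigma\psi^{-1}\sigma^{-1}\psi
\]
agrees with $\sigma$ on $B(3\epsilon)$. Since $\sigma$ moves points by at most $\epsilon$, both $\sigma\psi^{-1}\sigma^{-1}$ and $\psi$ are supported in $B(25\epsilon)$. Hence so is the volume-preserving diffeomorphism $\varphi$. $\blacksquare$

\end{document}
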